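# RATIONAL SOLUTIONS OF THE SCHLESINGER EQUATIONS OF ARBITRARY RANK

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r$, we determine the irreducible monodromy groups of the rational solutions of the $r\times r$ Schlesinger equations with more than $r$ essential poles. They are the Jordan–Pochhammer groups and four families of tensor products, of ranks $4,4,6,8$. No condition is imposed on the exponents. We give an explicit solution for each group.

## 1. Introduction.

This paper concerns the Schlesinger equations
$$dA_i=\sum_{j\ne i}[A_j,A_i]\,d\log(u_i-u_j),\qquad A_1+\dots+A_n=0,\tag{S}$$
for $r\times r$ matrices $A_j(u_1,\dots,u_n)$, $r\ge2$. They describe isomonodromic deformations of the Fuchsian system
$$\frac{d\Phi}{d\lambda}=\sum_{j=1}^n\frac{A_j}{\lambda-u_j}\,\Phi,\qquad\Phi(\infty)=1.\tag{1.1}$$
A branch of a solution thus has constant monodromy matrices $M_1,\dots,M_n$, with $M_1\cdots M_n=1$. We call the pole $u_j$ *essential* if $M_j$ is not scalar. We call the solution *rational* if $A_j=gC_jg^{-1}$, where the $C_j(u)$ are rational and $g(u)$ is locally holomorphic and invertible.

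For $r=2$, $n=4$, the equations (S) reduce to Painlevé VI, and its non-degenerate rational solutions give rational solutions in this sense. Mazzocco [Maz] classified them. The central step of her classification is that a rational solution with four essential poles has abelian monodromy. The finite braid orbits in rank two, which correspond to algebraic solutions [Co], have since been classified; see [LT], [CM], [LLL], [BM].

In higher rank there are constructions of rational solutions with trivial or triangular monodromy [KV], [DGS]. The closest classification is due to Bronstein, Le Fils and Maret [BLM], who found all fixed points of pure mapping class groups on $PU(2,1)$ character varieties. On a sphere with at least four essential punctures, their irreducible fixed points are restrictions of Gassner representations. They note that the problem in higher rank is largely open. The analogous problem for the full braid group was solved by Formanek [For].

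A *Jordan–Pochhammer tuple* of rank $k\ge2$ is an irreducible tuple of $k+1$ matrices of size $k$, with product $1$, each the sum of a scalar and a matrix of rank one. For $k=2$ these are the monodromy matrices of Gauss' equation. For a set $I$ of $k+1$ poles, $J(I)$ denotes any such tuple placed at the poles in $I$, with the identity at the other poles.

**Main Theorem.** *Let $(M_1,\dots,M_n)$ be an irreducible tuple in $GL_r(\mathbb C)$ with product $1$ and with $m>r$ non-scalar members. It is the monodromy of a rational solution of (S) if and only if, up to conjugation and multiplication of the $M_j$ by scalars, it is one of the following:*

| | tuple | sets of poles | $(r,m)$ |
|---|---|---|---|
| i) | $J(I)$ | any $r+1$ poles | $(r,r+1)$ |
| ii) | $J(I)\otimes J(I')$ | two triples with one common pole | $(4,5)$ |
| iii) | $J(I)\otimes J(I')$ | two disjoint triples | $(4,6)$ |
| iv) | $J(I)\otimes J(I')$ | a triple and a disjoint quadruple | $(6,7)$ |
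| v) | $J(I)\otimes J(I')\otimes J(I'')$ | three disjoint triples | $(8,9)$ |

*In particular, apart from iii), a rational solution with irreducible monodromy has at most $r+1$ essential poles.*

Two systems (1.1) with the same monodromy differ by a gauge transformation rational in $\lambda$. Up to such transformations, the solutions in question are therefore the explicit ones of Section 6.

For rigid tuples the bound $m\le r+1$ is a dimension count. We do not assume rigidity, and ii)–v) are not rigid. In prime rank we also classify fixed points, with no assumption of an invariant Hermitian form.

**Corollary.** *Let $r$ be prime and $n>r$. An irreducible tuple of $n$ non-scalar matrices in $GL_r(\mathbb C)$ with product $1$ is fixed, up to conjugation, by the pure braid group if and only if it is a Jordan–Pochhammer tuple.*

We do not classify solutions with reducible monodromy or with $m\le r$. However, Proposition 2.4 extends Mazzocco's commutativity statement to all $r$ and all $n\ge4$, without assuming irreducibility.

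As in [DM] and [Maz], we start from the action of braids on the monodromy (Section 2). The bound comes from families of commuting Dehn twists. We estimate their size with an alternating form, which Kionke and Schesler [KS], building on Abért [Ab], used for direct products of groups. The difficulty is that some twists act trivially. We show in Section 3 that each trivial twist produces an algebra normalised by the monodromy group, and in Section 4 that these algebras make up for the loss. Section 5 treats the case of equality.

## 2. Rational solutions and the pure braid group.

Place the poles in a disc whose base point lies on the boundary and is joined to $\infty$. Let $\rho$ be the monodromy representation on $V=\mathbb C^r$ and $G$ its image. The pure braid group $P_n$ is the pure mapping class group of the punctured disc. Solutions of (S) are meromorphic on the universal covering of the configuration space [Mal], [Miwa]. Continuation along a braid transforms $\rho$ by the natural action of $P_n$ (see [DM]).

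We recall some facts from [Bir]. A *basis* is an ordered system of disjoint simple loops around the poles, taken in any order, whose product is the boundary. Bases are related by Hurwitz moves $(M,N)\mapsto(N,N^{-1}MN)$ and their inverses. Two bases listing the poles in the same order differ by a pure braid.

A set $I$ of consecutive poles of a basis, or *interval*, spans a subdisc. We write $P_I$ for its pure braid group, $G_I=\langle M_i:i\in I\rangle$, and $M_I$ for the ordered product of these matrices. The boundary twist $\beta_I$ is central in $P_I$. It conjugates the $M_i$, $i\in I$, by $M_I$ and fixes the other generators.

The group $P_n$ is generated by the standard twists $\beta_{ij}$ about pairs of poles. For fixed $k$, the $\beta_{kj}$ generate the normal subgroup $F_k$, the kernel of forgetting the $k$-th strand. Take a basis beginning with $k$, and let $\delta_k\in F_k$ be the twist about all the poles divided by the twist about all the poles but $k$. It acts on $\rho$ as conjugation by $M_k$.

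**Definition 2.1.** The tuple is *fixed* if for every $\beta\in P_n$ there is a matrix $R(\beta)$ with
$$\rho(\beta(\gamma))=R(\beta)\rho(\gamma)R(\beta)^{-1}\quad\text{for all loops }\gamma.\tag{2.1}$$
It is *equivariant* if $R$ can be chosen to be a homomorphism.

**Lemma 2.2.** *The monodromy of a rational solution is fixed. If it is irreducible, it is equivariant.*

*Proof.* The linear equations $A_jg=gC_j$ have meromorphic coefficients on the universal covering, and an invertible solution on an open set. Hence they have an invertible solution over the field of meromorphic functions. All branches of $(A_j)$ are therefore conjugate at a generic point, and so are their monodromies.

In the irreducible case normalise $\det g=1$. The traceless form $\Omega=g^{-1}dg$ satisfies
$$dC_i+[\Omega,C_i]=\sum_{j\ne i}[C_j,C_i]\,d\log(u_i-u_j).\tag{2.2}$$
Only scalars commute with all the $C_i$, so (2.2) determines $\Omega$, which is thus rational.

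Let $U$ be the configuration space with the irreducible polar hypersurfaces $f_k=0$ of $\Omega$ and of the $C_i$ removed. Continuation along a loop in $U$ multiplies $g$ on the left by a constant matrix, which conjugates $A_j$, $\Phi$ and $\rho$ to their continuations. This gives a representation of $\pi_1(U)$ satisfying (2.1).

A small loop around $f_k=0$ is a trivial braid, so its matrix is scalar. Multiplying $g$ by suitable complex powers of the $f_k$ makes these scalars $1$. The representation then factors through $P_n$. △

**Lemma 2.3.** *An irreducible fixed tuple is equivariant if some $M_j$ has an eigenspace of dimension prime to $r$.*

*Proof.* Let $j=1$, and let the eigenspace be $K$, with $a\dim K+br=1$. By Schur's lemma $R$ is a projective representation. For $\beta\in P_{\{2,\dots,n\}}$ the matrix $R(\beta)$ preserves $K$. The normalisation $\det(R(\beta)|_K)^a\det R(\beta)^b=1$ makes $R$ linear on this subgroup.

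Let $Q$ be a complement to the centre of this subgroup. By the Birman sequence, $P_n$ modulo its centre is $\pi\rtimes Q$, where $\pi$ is the fundamental group of the punctured sphere, acting by inner automorphisms. Extend $R|_Q$ by putting $R=\rho$ on $\pi$. △

A matrix is *regular* if its centraliser is commutative. In rank two this means non-scalar, so the next statement contains Lemma 3.3 of [Maz].

**Proposition 2.4.** *If $n\ge4$ and all matrices of a fixed tuple are regular, they commute. Consequently, for $n\ge4$, a non-constant rational solution has a residue whose eigenvalues are not distinct modulo $\mathbb Z$.*

*Proof.* Say that a matrix represents $\beta$ if it satisfies (2.1). The representatives of the $\beta_{ij}$ generate a group containing $G$, so it suffices to show that they commute.

If some index $h$ is not among $i,j,k,l$, then $\beta_{ij}$ and $\beta_{kl}$ fix a common loop around $u_h$. Their representatives centralise a conjugate of $M_h$, and so commute.

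There remain the complementary pairs for $n=4$. The full twist acts trivially and is the product of the six $\beta_{ij}$. A representative of $\beta_{kl}$ is thus a word in representatives of the other five generators, and the first case applies.

If the eigenvalues of every $A_j$ are distinct modulo $\mathbb Z$, the $M_j$ are therefore simultaneously diagonal. For a diagonal projector $p$, the matrix $\Phi p\Phi^{-1}$ is single-valued and, by non-resonance, holomorphic at the poles. It is then constant. So the $A_j$ are diagonal, and they are constant by (S). △

Sections 3–5 are devoted to the following result.

**Theorem 2.5.** *An irreducible equivariant tuple of $n>r$ non-scalar matrices is, up to conjugation and scalars, one of i)–v), or else consists of five pairwise anticommuting $4\times4$ matrices.*

## 3. Closed sets of poles.

In Sections 3–5 the tuple is irreducible and equivariant, and no $M_j$ is scalar. Put $\Gamma=R(P_n)$, $\Gamma_I=R(P_I)$ and $T_I=R(\beta_I)$. By Schur's lemma $R(\delta_k)$ is a scalar multiple of $M_k$, so $\Gamma$ is irreducible. All algebras contain $1$.

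For $j\notin I$ write $j\perp I$ if $M_j$ commutes with $M_I$ in a basis in which $I$ is an interval. This does not depend on the basis. Indeed, Hurwitz moves bring the poles to any such order while changing the pair $(M_j,M_I)$ only by a simultaneous conjugation, and pure braids conjugate the whole tuple.

The *graph* of the tuple has the poles as vertices, with an edge $jk$ unless $j\perp k$. Adding to $I$ poles not adjacent to $j$ does not affect the relation $j\perp I$.

A set $B$ is *closed* if $j\perp B\setminus j$ for all $j\in B$. When $B$ is an interval, this says that $M_B$ is central in $G_B$. It therefore suffices to check the condition for all $j\in B$ but one.

**Lemma 3.1.** *Let $I,I'$ be intervals which are disjoint, or which meet in one endpoint $v$ and have no edge between $I\setminus v$ and $I'\setminus v$. Then $\Gamma_I$ and $\Gamma_{I'}$ commute.*

*Proof.* The only generators not commuting already in $P_n$ are $\beta_{iv}$ and $\beta_{vk}$ with $i<v<k$. Both commute with the product of $\beta_{iv},\beta_{ik},\beta_{vk}$ in a suitable order. The twist $\beta_{ik}$ acts trivially on $\rho$, so $R(\beta_{ik})$ is scalar, and the claim follows. △

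**Lemma 3.2.** *If $B$ is a closed interval, the commutator subgroup $D$ of $G_B$ commutes with $M_a$ for every $a\notin B$.*

*Proof.* We may take $B=\{1,\dots,l\}$ and $a=l+1$. Put $N=M_a$, $g^N=N^{-1}gN$ and $H_j=\langle M_i:i\in B\setminus j\rangle$. Since $G_B=H_j\langle M_B\rangle$ with $M_B$ central, $H_j$ is normal in $G_B$ and contains $D$.

By Hurwitz moves, $(M_1,\dots,M_k,M_{k+1}^N,\dots,M_l^N)$ is the tuple of $B$ in another basis. Its product thus commutes with its members. For $k=l-1$ this shows that $M_l^{-1}M_l^N$ centralises $H_l$. For $k=1$, comparison with $M_B^N$ shows that $M_1^NM_1^{-1}$ centralises $H_1^N$.

As $M_B$ is central, cyclic shifts of $(M_1,\dots,M_l)$ are also obtained by Hurwitz moves. So for every $j\in B$,
$$c_j=M_j^{-1}M_j^N\ \text{ centralises }H_j,\qquad c_j'=M_j^NM_j^{-1}\ \text{ centralises }H_j^N.\tag{3.1}$$
Moreover $c_j'=M_jc_jM_j^{-1}$ centralises $H_j$, and hence $D$.

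Write $(g,h)=ghg^{-1}h^{-1}$. For $j\ne k$ in $B$,
$$(M_j,M_k)^N=(c_j'M_j,M_k^N)=c_j'\,(M_j,M_kc_k)\,c_j'^{-1}=c_j'\,(M_j,M_k)\,c_j'^{-1}=(M_j,M_k).$$
By (3.1), $M_j$ and $M_j^N$ act in the same way on $D$. The elements of $D$ commuting with $N$ therefore form a normal subgroup of $G_B$. It contains all the $(M_j,M_k)$, so it is $D$. △

**Lemma 3.3.** *Let $B$ be closed and let $\mathcal A_B$ be the linear span of $\Gamma_B$.*

*a) $\mathcal A_B$ commutes with the $G$-conjugates of $M_a$, $a\notin B$.*

*b) $\mathcal A_B$ is normalised by $\Gamma$ and by $G$, and does not depend on the basis.*

*c) $\mathcal A_B$ is semisimple. The group $G$ permutes its minimal central idempotents transitively, through an abelian quotient.*

*d) If $B$ is connected and $\mathcal A_B$ is commutative, then $\dim\mathcal A_B\ge2^{|B|-1}$.*

*Proof.* a) Let $G'$ be the normal closure of the $M_a$, $a\notin B$. By Lemma 3.2, $D$ is normal in $G$ and commutes with $G'$. For $T\in\Gamma_B$ we have $TgT^{-1}\in gD$ for the generators $g$ of $G$, hence for all $g\in G$. Since $T$ commutes with $M_a$, it commutes with $gM_ag^{-1}$.

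b) Let $B=\{1,\dots,l\}$. The groups $\Gamma_B$ and $\Gamma_{\{l+1,\dots,n\}}$ normalise $\Gamma_B$. It remains to consider $\tau=R(\beta_{ja})$ with $j\le l<a$. After Hurwitz moves inside $B$ and inside its complement, $\tau=T_{\{l,l+1\}}$.

Now $\tau$ centralises $H_l$ and normalises $G'$, while $T\in\Gamma_B$ normalises $H_l$ and centralises $G'$. As $G=H_lG'$, the commutator $(\tau,T)$ centralises $G$, and so is scalar. Thus $\Gamma$ normalises $\mathcal A_B$, and so does $G\subset\mathbb C^*\Gamma$. Any two subdiscs containing exactly the poles $B$ differ by a pure braid, which gives the independence of the basis.

c) The radical of $\mathcal A_B$ maps $V$ onto a proper $G$-invariant subspace, so it vanishes. Transitivity also follows from irreducibility.

For consecutive $j,k\in B$ and $T=T_{\{j,k\}}$ we have $(M_j,M_k)=T\cdot M_kT^{-1}M_k^{-1}\in\mathcal A_B$. Any two generators can be made consecutive without changing them. Hence the normal subgroup $G\cap\mathcal A_B$ contains $D$. So both $D$ and $G'$ act trivially on the centre, and $G/DG'$ is abelian.

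d) By c), $\mathcal A_B$ is the regular representation of an abelian quotient of $G$. The characters occurring in it form a group of order $\dim\mathcal A_B$.

For an edge $jk$ of $B$, the element $T_{\{j,k\}}$ is not scalar and commutes with the other generators. So a non-trivial character occurs which equals $1$ on $M_i$ for all $i\ne j,k$. Since $M_1\cdots M_n=1$, it is non-trivial on both $M_j$ and $M_k$. Grow a spanning tree of $B$ one vertex at a time. Each new edge gives a character outside the subgroup generated by the previous ones. △

For a semisimple algebra $\mathcal A$, let $d(\mathcal A)$ be the sum of the dimensions of its simple modules, and put $d_B=d(\mathcal A_B)$. By c), the simple $\mathcal A_B$-modules have equal dimensions and equal multiplicities in $V$.

**Lemma 3.4.** *Let $B_1,\dots,B_q$ be closed sets and $v_i\in B_i$. Suppose that for $i<k$ the set $B_i\setminus v_i$ is disjoint from $B_k$ and has no edge to $B_k\setminus v_i$. Then the algebra generated by the $\mathcal A_{B_i}$ is their tensor product.*

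*Proof.* The algebras commute by Lemmas 3.1 and 3.3 b). The $M_j$ with $j\in B_1\setminus v_1$ commute with the algebra $\mathcal E$ generated by $\mathcal A_{B_2},\dots,\mathcal A_{B_q}$. They permute the minimal central idempotents of $\mathcal A_{B_1}$ transitively, since $G=H_{v_1}G'$. So none of these idempotents annihilates a non-zero element of $\mathcal E$, and $\mathcal A_{B_1}\otimes\mathcal E$ acts faithfully. Conclude by induction. △

## 4. The bound on the number of poles.

A *chain* of length $s$ is a sequence of pairs of operators $(Y_k,S_k)$, $1\le k\le s$, such that
$$[Y_k,Y_l]=0,\qquad[Y_k,S_k]\ne0,\qquad[Y_l,S_k]=0\ \text{ for }l>k.$$
For a vector $v\in V$ and a covector $\alpha$ with $\alpha(v)\ne0$, consider, as in [KS], the form
$$\omega(a,b)=\alpha([a,b]v).\tag{4.1}$$
Its kernel is the centraliser of $\xi=v\otimes\alpha$. The quotient of $\operatorname{End}V$ by this kernel is a symplectic space $\Sigma$ of dimension $2\dim V-2$.

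**Lemma 4.1.** *a) For generic $v,\alpha$, a chain of length $s$ spans a symplectic subspace of $\Sigma$ of dimension $2s$. Hence $\dim V\ge s+1$.*

*b) Let $L$ be closed, and let $\mathcal E\subset\mathcal A_L$ be a semisimple subalgebra whose simple modules all have dimension $\mu$. Suppose that the $Y_k$ of a chain lie in $\mathcal A_L$ and commute with $\mathcal E$, and that the $S_k$ commute with the centre of $\mathcal E$. Then $d_L\ge d(\mathcal E)+\mu s$.*

*Proof.* a) We have $\omega(Y_k,Y_l)=0$, and the matrix $\omega(Y_l,S_k)$ is triangular with non-zero diagonal.

b) As an $\mathcal A_L$-module, $V=W\otimes\mathbb C^h$ with $\dim W=d_L$. View $S_k$ as a matrix with entries in $\operatorname{End}W$, and replace it by an entry not commuting with $Y_k$. This preserves the hypotheses.

Decompose $W=\bigoplus_t\mathbb C^\mu\otimes U_t$ under $\mathcal E$. The chain preserves the summands, and the $Y_k$ act on the factors $U_t$. Assign each $k$ to a summand on which $[Y_k,S_k]\neq0$, and pass to entries again. We obtain chains on the $U_t$ of total length $s$. By a), $s\le\sum_t(\dim U_t-1)$, which is the claim. △

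**Proposition 4.2.** *Let $L$ be closed and connected, with $|L|\ge2$. Then $d_L\ge|L|-1$, and $d_L\ge|L|$ if $\mathcal A_L$ is not simple.*

*Proof.* A closed pair is not an edge, so $|L|\ge3$. We argue by induction on $|L|$.

*Suppose that $L$ has a cut vertex $v$.* Write $L=B\cup B'$, where $B,B'$ are smaller connected sets meeting in $v$, with no edge between $B\setminus v$ and $B'\setminus v$. Both are closed, and Lemma 3.4 gives
$$d_L\ge d_Bd_{B'}\ge(|B|-1)(|B'|-1)\ge|L|-1.\tag{4.2}$$
Equality forces $|B|=|B'|=3$ and $\mathcal A_B\cong\mathcal A_{B'}\cong\mathrm{Mat}_2$. In that case $\mathcal A_L\cong\mathrm{Mat}_4$ is simple.

*Suppose that $L$ has no cut vertex.* Remove an arbitrary vertex $j_0$. Then reduce the remaining connected set $X$ to a single vertex by steps of two kinds:

1. remove a vertex $j$ such that $X\setminus j$ is connected and $j\not\perp X\setminus j$;
2. remove $B\setminus v$, where $B\subset X$ is closed and connected, $|B|\ge3$, $v\in B$, and $B\setminus v$ has no neighbour in $X\setminus B$.

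One of them is always possible. Take an end block $B$ of the graph $X$, with its cut vertex $v$; if $B=X$, take any $v$. No vertex $j\in B\setminus v$ disconnects $X$ or has a neighbour in $X\setminus B$. If step 1 is impossible, then $j\perp X\setminus j$, and hence $j\perp B\setminus j$, for all these $j$. So $B$ is closed.

We can begin with a step of the first kind, and we do so. Indeed, since $L$ is closed, for $X=L\setminus j_0$ the condition $j\not\perp X\setminus j$ means that $j$ is adjacent to $j_0$. Some neighbour of $j_0$ does not disconnect $X$, for otherwise the cut vertex of an end block of $X$ would disconnect $L$.

Let there be $s\ge1$ steps of the first kind, and let $(B_i,v_i)$, $1\le i\le q$, be the steps of the second kind. With $b_i=|B_i|-1\ge2$,
$$|L|-1=1+s+\textstyle\sum_i b_i.$$
By Lemma 3.4, the $\mathcal A_{B_i}$ generate $\mathcal E=\bigotimes_i\mathcal A_{B_i}\subset\mathcal A_L$. Let $\mu$ be the dimension of its simple modules.

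*Construction of a chain.* Choose a basis in which $L$ is an interval, listed in the order of removal. To a step of the first kind attach $Y=T_X$. These nested twists commute with each other. Also $Y$ commutes with the generators removed before $j$, but not with $M_j$.

Moreover $Y$ commutes with every $\mathcal A_{B_i}$. If $B_i$ occurs later, this is because $B_i\subset X$. If $B_i$ occurs earlier, apply Lemma 3.1 after Hurwitz moves inside $X$ and inside $L\setminus X$. These moves change neither $T_X$ nor $\mathcal A_{B_i}$.

Draw an arrow from each vertex of $B_i\setminus v_i$ to $v_i$. At most one arrow leaves each vertex, it points to a later vertex, and none leaves $j$. Let $C$ consist of $j$ and the vertices from which arrows lead to $j$. Each $B_i$ is contained in $C$ or disjoint from it. By Lemma 3.3 a), c) and the relation $M_1\cdots M_n=1$, the ordered product $S=\prod_{k\in C}M_k$ commutes with the centre of $\mathcal E$.

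All the factors of $S$ other than $M_j$ were removed before $j$. The pairs $(Y,S)$ therefore form a chain, and Lemma 4.1 gives
$$d_L\ge\textstyle\prod_i d_{B_i}+\mu s.\tag{4.3}$$

*The right side of (4.3) is at least $|L|-1$.* There are three cases.

- If $q=0$, it equals $1+s=|L|-1$.
- Let $q\ge1$ and let all $\mathcal A_{B_i}$ be simple. By induction $\prod d_{B_i}\ge\sum b_i$, and $\mu s\ge2s\ge s+1$. Equality requires $s=q=1$, $|B_1|=3$ and $\mathcal A_{B_1}\cong\mathrm{Mat}_2$.
- Let some $\mathcal A_{B_i}$ be non-simple. By induction $\prod d_{B_i}\ge1+\sum b_i$, and $\mu s\ge s$. Equality is impossible: if $\mu=1$, then $d_{B_i}\ge2^{b_i}>b_i+1$ by Lemma 3.3 d).

Finally, suppose that $\mathcal A_L$ has a non-scalar central element $z$. By Lemma 3.3 a), c), we can choose $j_0\in L$ so that $z$ does not commute with $M_{j_0}$ in any basis. Placing $(z,M_{j_0})$ at the start of the chain increases the bound by $\mu\ge1$. △

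If the whole graph is connected, take for $L$ the set of all poles. Then $\mathcal A_L=\operatorname{End}V$, and we obtain $n\le r+1$.

## 5. The case of equality.

Let the graph be connected and $n=r+1$. The proof of Proposition 4.2 leaves two possibilities.

**(A)** Every pole is the first pole of a basis in which $(T_{\{k+1,\dots,n\}},M_{k+1})$, $1\le k\le n-2$, is a chain.

**(B)** We have $n=5$ and, in some basis, $B=\{3,4,5\}$ is closed, $\mathcal A_B\cong\mathrm{Mat}_2$, and $M_1,M_2$ do not commute. This includes the case of equality in (4.2).

**Lemma 5.1.** *The group $R(F_k)$ acts semisimply on $V$. Let $t$ be $\delta_k$ or some $\beta_{kj}$. If $R(t)$ is scalar on a non-zero $F_k$-subquotient of $V$, it is scalar on $V$.*

*Proof.* The first claim is Clifford's theorem, and it lets us assume that the subquotient is a submodule. The centraliser of $t$ maps onto $P_n/F_k$: use the braids supported away from the loop around $k$, or away from the disc around $k,j$. So the $P_n$-conjugates of $t$ are $F_k$-conjugates. Their common eigenspace is non-zero and $\Gamma$-invariant, hence equal to $V$. △

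**Lemma 5.2.** *If the image in $\Sigma$ of a commutative algebra $\mathcal C$ has dimension at most $2$ for generic $v,\alpha$, then $\dim\mathcal C\le3$.*

*Proof.* Suppose $\dim\mathcal C\ge4$. The $z\in\mathcal C$ with $zv=0$ and $\alpha z=0$ form a subspace of codimension at most $3$. So the annihilator of $v$ is non-zero, and a generic $\alpha$ does not kill all of it. Hence $\dim\mathcal Cv\le2$ for all $v$, and likewise $\dim\alpha\mathcal C\le2$ for all $\alpha$.

A non-trivial idempotent would now force $\dim\mathcal C=2$, so $\mathcal C$ is local. Take independent $a,b$ in its maximal ideal. The vectors $av,bv$ are dependent for every $v$, so $a,b$ have a common one-dimensional image. By transposition they have a common kernel. They are then proportional, a contradiction. △

**Lemma 5.3.** *In case (A) the tuple is a Jordan–Pochhammer tuple.*

*Proof.* We may assume $n\ge4$. It suffices to show that $M_1$ has an eigenspace of dimension $r-1$.

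Call the last three poles $a,b,c$, and put $y=T_{\{a,b,c\}}$, $T=T_{\{b,c\}}$, $x=T_{\{a,b\}}$. The matrix $T$ is not scalar. It commutes with $M_a$ while $y$ does not, so $y\notin\mathbb C[T]$. The pole $a$ is adjacent to $b$ or to $c$. After a Hurwitz move on these two, we may assume that $x$ is not scalar.

Let $Z$ be the span of $\Gamma_{\{a,b,c\}}$. It commutes with the first $r-3$ pairs of the chain. By Lemma 4.1 a), its image in $\Sigma$ lies in a symplectic subspace of dimension $4$. This image is orthogonal to its non-zero element $y$. Together with Lemma 5.2, this gives:

(∗) *The image of $Z$ in $\Sigma$ has dimension at most $3$, and commutative subalgebras of $Z$ have dimension at most $3$.*

In particular, the minimal polynomial of $T$ is quadratic.

Let $K$ be the kernel or the image of a polynomial in $T$. It is invariant under $\Gamma_{\{1,\dots,a\}}$, $T$ and $y$. If it is invariant under $x$, it is then invariant under $R(\beta_{ac})$, and so under $F_a$. Lemma 5.1 yields:

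(∗∗) *If $0\ne K\ne V$ and $xK\subset K$, then $K$ is $F_a$-invariant, and $x$ is scalar neither on $K$ nor on $V/K$.*

We claim that $T$ is the sum of a scalar and a matrix of rank one.

*Case 1: $T$ has two eigenvalues.* Let $e,f\in Z$ be its spectral projectors, named so that $y$ is not scalar on $fV$. Every element of $eZe$ commutes with $e,f,fy$, so $eZe=\mathbb Ce$ by (∗). By (∗∗), both $p=fxe$ and $p'=exf$ are non-zero.

The elements $f,fy,e,p,p'$ are independent. By (∗), for generic $v,\alpha$ some non-zero combination
$$z=k_1f+k_2fy+k_3e+k_4p+k_5p'$$
satisfies $zv=0$ and $\alpha z=0$. Suppose that $\operatorname{rank}e\ge2$. Then $ev$ and $p'v$ are independent, so $ezv=0$ gives $k_3=k_5=0$. Next $\alpha ze=0$ gives $k_4=0$, and $fzv=0$ gives $k_1=k_2=0$. Hence $e$ has rank one.

*Case 2: $T$ is proportional to $1+\pi$, with $\pi\ne0$ and $\pi^2=0$.* The matrix $y$ is scalar on $U=\operatorname{im}\pi$, for otherwise $1,y,\pi,y\pi$ would be independent. Subtracting this scalar from $y$, we obtain $y'\neq0$ with $y'\pi=0$.

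By (∗), the centraliser of $\pi$ in $Z$ is spanned by $1,\pi,y'$. It contains $x\pi+\pi x$. Multiplying by $\pi$, we find $\pi x\pi=\kappa\pi$ for some $\kappa\in\mathbb C$.

Suppose that $\kappa=0$. Then $x\pi$ and $\pi x$ are annihilated by $\pi$ on both sides, so they lie in the span of $\pi$ and $y'$. In particular $x$ preserves $U$ and $\ker\pi$. By (∗∗), neither $x\pi$ nor $\pi x$ is a multiple of $\pi$. It follows that $\operatorname{im}y'\subset U$ and $\ker\pi\subset\ker y'$.

The element $yT^{-1}\in R(F_a)$ thus acts by one scalar on all the quotients of the $F_a$-invariant filtration $0\subset U\subset\ker\pi\subset V$. By semisimplicity it is scalar, contradicting $y\notin\mathbb C[T]$.

So $\kappa\ne0$. Then $U\cap xU=0$, and $v\mapsto(\pi v,\pi xv)$ maps $V$ onto $U\oplus U$. Also $U\oplus xU\subset\ker y'\ne V$. If $\dim U\ge2$, the vectors
$$v,\quad\pi v,\quad\pi xv,\quad x\pi v,\quad x\pi xv$$
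are independent for generic $v$. The image of $Z$ in $\Sigma$ then has dimension at least $4$, contrary to (∗). So $\pi$ has rank one, and the claim is proved.

The matrices $M_1,\dots,M_{n-2}$ commute with $T$. By the claim they have a common eigenvector, with eigenvalues $t_i$, say. Put
$$K_k=\bigcap_{i\le k}\ker(M_i-t_i),\qquad1\le k\le n-2.$$
The space $K_k$ is invariant under $\Gamma_{\{1,\dots,k\}}$, and $K_{k-1}$ is invariant under $\Gamma_{\{k,\dots,n\}}$. If the two were equal, they would be $F_k$-invariant, and $M_k$ would be scalar by Lemma 5.1. Therefore
$$0\ne K_{n-2}\subsetneq\dots\subsetneq K_1,$$
and $\dim K_1\ge n-2=r-1$. △

**Lemma 5.4.** *In case (B) the tuple is of type ii), or its members anticommute pairwise.*

*Proof.* Write $V=\mathbb C^2\otimes\mathbb C^2$ with $\mathcal A_B=\mathrm{Mat}_2\otimes1$. By Lemma 3.3, every element $g$ of $G$ or $\Gamma$ is a product $g'\otimes g''$, and we can take $M_1'=M_2'=1$.

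Then $M_B=1\otimes w$, where $w=(M_1''M_2'')^{-1}$ is not scalar. As $B$ is closed, $M_3'',M_4'',M_5''$ lie in $\mathbb C[w]$. Their product is proportional to $w$, and $M_3'M_4'M_5'$ is scalar. If only one of $M_3'',M_4'',M_5''$ is non-scalar, the tuple is of type ii).

Otherwise let $M_j'',M_l''$ be any two non-scalar ones. By (3.1), $M_1''$ and $M_2''$ normalise $\mathbb C[w]$. By irreducibility we can take $\mathbb C[w]$ to be the diagonal matrices, and $M_1'',M_2''$ are antidiagonal.

Shift $B$ cyclically so that $j$ follows the pole $2$, and let $g=T_{\{2,j\}}$. It commutes with $M_1$ and not with $M_2$, so $g''$ is not diagonal. Since $g$ commutes with $M_l$, its factors $g',g''$ commute with $M_l',M_l''$ up to a common sign, which must be $-1$. Thus $M_l'$ and $M_l''$ are traceless.

A product of two traceless diagonal matrices is scalar. So all three of $M_3'',M_4'',M_5''$ are non-scalar, and the conclusion holds for $l=3,4,5$.

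Two traceless $2\times2$ matrices with traceless product anticommute. This applies to the pairs among $M_3',M_4',M_5'$, to the pair $M_1'',M_2''$, and to the pairs $M_i'',M_l''$ with $i\le2<l$. Hence all five matrices anticommute. △

*Proof of Theorem 2.5.* The case of a connected graph has been settled. Otherwise list the components $I_1,\dots,I_k$, $k\ge2$, as consecutive intervals. The groups $G_{I_i}$ commute, so $V=\bigotimes V_i$, with $G_{I_i}$ acting irreducibly on $V_i$ and $r_i=\dim V_i\ge2$.

Each $M_{I_i}$ is scalar, and $\Gamma_{I_i}$ acts on the factor $V_i$ alone. After rescaling, each factor is therefore an equivariant tuple with connected graph. Thus
$$1+\prod r_i\le n\le\sum(r_i+1).$$
The only solutions are $(r_i)=(2,2)$, $(2,3)$ and $(2,2,2)$. In each of them $|I_i|=r_i+1$, so the factors are Jordan–Pochhammer tuples. These are iii), iv) and v). △

## 6. The rational solutions.

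**Lemma 6.1.** *No rational solution of rank $4$ has irreducible monodromy whose non-scalar generators are five anticommuting matrices.*

*Proof.* Suppose there is such a solution. Fix a pole $j$ and a basis beginning with it, and filter $V$ by the order of growth of $\Phi(\lambda)v$ as $\lambda\to u_j$. By Levelt's theorem [Lev], the eigenvalues of $A_j$, with multiplicities, are the numbers $\theta$ such that $e^{2\pi i\theta}$ is an eigenvalue of $M_j$ on the graded piece of order $\operatorname{Re}\theta$.

As a function of $u$, the vector $\Phi(u_j+t,u)v$ satisfies a linear system whose coefficients are holomorphic at $t=0$. So its order of growth is independent of $u$. Continuation along a braid of the other poles conjugates $\Phi$ by the corresponding element of $\Gamma$. These elements therefore preserve the filtration. Up to scalars, they include $M_kM_l$ for all essential $k,l\ne j$.

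If $M_j$ is scalar, these products act irreducibly on $V$, and $A_j$ has a single eigenvalue $\theta_j$. Otherwise $M_j^2$ is scalar, and the products act irreducibly on each of the two eigenplanes of $M_j$. The eigenvalues of $A_j$ are then $\theta_j,\theta_j,\theta_j',\theta_j'$, with $\theta_j'-\theta_j\in\frac12+\mathbb Z$.

There are five essential poles, so $\sum\operatorname{tr}A_j=0$ makes $4\sum\theta_j$ an odd integer. Hence $\prod M_j^2=\exp(4\pi i\sum\theta_j)=-1$. But anticommutation gives $\prod M_j^2=(-1)^{10}(M_1\cdots M_n)^2=1$. △

The construction in the next lemma is the classical Jordan–Pochhammer system.

**Lemma 6.2.** *Every tuple of the Main Theorem is the monodromy of a rational solution.*

*Proof.* First let $n=r+1$. Take numbers $\nu_1,\dots,\nu_n$ with sum $\nu$, and let $V$ be spanned by $e_1,\dots,e_n$ with the single relation $\sum e_k=0$. Define covectors and matrices by
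$$\alpha_j(e_k)=\nu\delta_{jk}-\nu_k,\qquad\varphi_{ij}(e_k)=\delta_{ik}-\delta_{jk},$$
$$N_j=e_j\otimes\alpha_j,\qquad N_{ij}=(\nu_je_i-\nu_ie_j)\otimes\varphi_{ij}.$$
Then $\sum N_j=\nu$. For distinct indices, the products of $N_{ij}$ with $N_k$ and with $N_{kl}$ vanish. The operator $N_{ij}-N_j$ has eigenvalue $\nu_j$ on both $e_i$ and $\alpha_i$. The operator $N_{ik}+N_{jk}$ has eigenvalue $\nu_k$ on both $\nu_je_i-\nu_ie_j$ and $\varphi_{ij}$. Therefore
$$[N_{ij}-N_j,N_i]=0,\qquad[N_{ij},N_{ik}+N_{jk}]=0.$$
So $\Omega=\sum_{i<j}N_{ij}\,d\log(u_i-u_j)$ is flat and satisfies (2.2) with $C_j=N_j+\theta_j$. We obtain the rational solution
$$A_j=g\,(N_j+\theta_j)\,g^{-1},\qquad dg=g\,\Omega,\qquad\textstyle\sum\theta_j=-\nu.\tag{6.1}$$

Differentiation and integration by parts show that the system with residues $N_j$ is solved by the integrals over twisted cycles
$$\sum_ke_k\int(t-\lambda)^\nu\prod_l(t-u_l)^{-\nu_l}\frac{dt}{t-u_k}.$$
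If none of $\nu,\nu_1,\dots,\nu_n$ is an integer, logarithmic forms span the twisted cohomology [DeM], so these integrals give all the solutions. The monodromy is then the middle convolution $MC_\kappa$, $\kappa=e^{2\pi i\nu}$, of the scalars $e^{-2\pi i\nu_l}$.

We use two properties of middle convolution on irreducible tuples [Ka], [DR]: $MC_{\kappa^{-1}}$ is inverse to $MC_\kappa$, and for $\kappa\ne1$
$$\operatorname{rank}MC_\kappa(M)=\sum_j\operatorname{rank}(M_j-1)-\dim\ker(\kappa M_1\cdots M_n-1).$$

Rescale a Jordan–Pochhammer tuple so that each $M_j-1$ has rank one. Its product is a scalar $\kappa$. We have $\kappa\ne1$, since an irreducible tuple with product $1$ satisfies Scott's inequality $\sum\operatorname{rank}(M_j-1)\ge2r$. So $MC_{\kappa^{-1}}(M)$ is a tuple of scalars $t_l$, none equal to $1$ because no $M_l$ is. The rank formula gives $\kappa\prod t_l=1$. Thus (6.1) realises every Jordan–Pochhammer tuple.

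To finish, put $A_j=0$ at the poles outside $I$. If $(A_j)$ and $(A_j')$ are rational solutions, so is $(A_j\otimes1+1\otimes A_j')$, and its monodromy is the tensor product. Multiplying the $M_j$ by scalars with product $1$ amounts to adding to the $A_j$ scalars with sum $0$. △

*Proof of the Main Theorem and of the Corollary.* By Lemma 2.2, the irreducible monodromy of a rational solution is equivariant. List the essential poles first, restrict $R$ to their braid group, and rescale their matrices to have product $1$. Theorem 2.5 and Lemma 6.1 leave only i)–v). Lemma 6.2 gives the converse.

If $r$ is prime, every eigenspace of a non-scalar matrix has dimension prime to $r$. So the fixed tuples of the Corollary are equivariant by Lemma 2.3, and of type i) by Theorem 2.5. Conversely, Jordan–Pochhammer tuples are fixed by Lemmas 6.2 and 2.2. △

**Remark 6.3.** In composite rank, "equivariant" cannot be replaced by "fixed" in Theorem 2.5. In terms of Pauli matrices, take
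$$\sigma_1\otimes1,\qquad\sigma_3\otimes1,\qquad\sigma_1\otimes\sigma_1,\qquad1\otimes\sigma_3,$$
and the inverse of their product. Pure braids change these matrices by signs, and all such changes are conjugations, so this irreducible tuple is fixed. Its graph is a pentagon and all its eigenvalues are double, so it is not in the list of Theorem 2.5.
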